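\documentclass{ws-mpla}
\usepackage{cite}
\usepackage{amsmath}

\newcommand{\mc}{\hat m_c}
\newcommand{\dd}{{\rm d}}

\begin{document}

\markboth{}{CHARM MASS FROM A COMPLETED ZEROTH SUM RULE}

\title{CHARM QUARK MASS FROM A COMPLETED ZEROTH SUM RULE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We show that the ${\cal O}(\hat\alpha_s^3)$ zeroth sum rule used in recent determinations of heavy-quark masses lacks terms generated by analytic continuation, and we derive these terms to all orders. For charm they are nine times larger than the truncation error assigned to the sum rule. We then pair the completed sum rule with higher moments, replacing the continuum ansatz by threshold data and a sharp bound on the effect of duality violations. We find $\mc(\mc)=1270.3\pm6.5$~MeV. The error becomes $7.9$~MeV if the truncation errors of all moments are fully correlated, to be compared with $8.4$~MeV in the latest determination of this kind. Including the lattice value of the $J/\Psi$ electronic width gives $1267.6\pm5.9$~MeV ($7.3$~MeV with full correlation).

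\keywords{QCD sum rules; Charm mass; Analytic continuation}
\end{abstract}

\ccode{PACS Nos.: 12.38.-t, 12.38.Lg, 14.65.Dw}

\section{Introduction}

In this paper, we re-examine the extraction of the charm quark mass $\mc\equiv\mc(\mc)$ from a pair of relativistic sum rules, concentrating on the zeroth moment and on the treatment of the continuum.

Moments of the vector current correlator~\cite{NOSVVZ,SVZ} give some of the most precise values of $\mc$~\cite{Karlsruhe,Dehnadi,Bodenstein}. A sum rule for the zeroth moment was introduced at ${\cal O}(\hat\alpha_s^2)$ by Erler and Luo~\cite{EL}. Erler, Masjuan and Spiesberger took it to ${\cal O}(\hat\alpha_s^3)$ and combined it with the second moment and a one-parameter continuum ansatz, obtaining $\mc=1272(9)$~MeV~\cite{EMS1,EMS2}. They later applied it to the bottom quark~\cite{EMSb}. The most recent analysis, by Beltran, Masjuan and Rivera, gave $1267.1(6.8)$~MeV~\cite{BMR1}, a result which its authors now quote as $1265.1(8.4)$~MeV~\cite{BMR2}. They also report a tension between the zeroth sum rule and the data~\cite{BMR2}.

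We will see that all these ${\cal O}(\hat\alpha_s^3)$ analyses use an incomplete sum rule. It lacks a $\zeta(2)$ term of second order, which was present in Ref.~\cite{EL}, as well as a term of third order. We derive the whole series of such terms and sum the accompanying logarithms with the five-loop Adler function.

The completed sum rule then allows us to do without the ansatz. For each higher moment there is a unique combination with the zeroth one that minimizes the worst-case effect of duality violations above the measured region. Three such pairs agree within 3~MeV, and their average has a smaller error than the current result of Ref.~\cite{BMR2}. All numbers below follow by elementary arithmetic from the formulas and the published input.

\section{Completing the zeroth sum rule}

Let $\hat\Pi_q$ be the non-singlet vector correlator of a heavy quark with charge $Q_q$ and $\overline{\rm MS}$ mass $\hat m=\hat m(\hat m)$. With $r(s)=R_q(s)/3Q_q^2$, its dispersion relation reads
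\begin{equation}
P(t)\equiv\frac{4\pi^2}{Q_q^2}\left[\hat\Pi_q(0)-\hat\Pi_q(-t)\right]
=\int_0^\infty\frac{\dd s}{s}\,\frac{t}{s+t}\,r(s)\,.
\label{disp}
\end{equation}
We write $a=\hat\alpha_s(\hat m)/\pi$, $L=\ln(t/\hat m^2)$ and $\ell=\ln(s/\hat m^2)$. At each order in $a$, and up to terms which vanish for $t\to\infty$, $P(t)$ is a polynomial in $L$,
\begin{equation}
p(L)=A(a)+\int_0^L\dd L'\,D\,,\qquad
D=1+a_t+d_2a_t^2+d_3a_t^3+d_4a_t^4+\dots
\label{p}
\end{equation}
Here $D$ is the massless Adler function, and $a_t=\hat\alpha_s(\sqrt t)/\pi$ obeys $\partial a_t=-\sum_i\beta_ia_t^{i+2}$ with $\partial=\dd/\dd L$. For $n_q$ active flavors, $\beta_0=11/4-n_q/6$, $\beta_1=51/8-19n_q/24$ and $d_2=1.98571-0.11530\,n_q$. For $n_q=4$ one has~\cite{BCK,beta}
\begin{eqnarray}
(d_2,d_3,d_4)&=&(1.5245,\ 2.7586,\ 27.389)\,,\nonumber\\
(\beta_0,\dots,\beta_4)&=&(25/12,\ 77/24,\ 6.3492,\ 31.387,\ 56.94)\,.
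\end{eqnarray}

The constant $A$ is the difference between the massive correlator at zero momentum and the massless one at the {\em spacelike} point $t=\hat m^2$. It is given by~\cite{CKS,Kiyo,Hoang,EMS2}
\begin{eqnarray}
A(a)&=&-\frac53+\left[4\zeta(3)-\frac72\right]a+A_2a^2+A_3a^3+{\cal O}(a^4)\,,\nonumber\\
A_2&=&\frac{2429}{48}\zeta(3)-\frac{25}{3}\zeta(5)-\frac{2543}{48}
+n_q\left(\frac{677}{216}-\frac{19}{9}\zeta(3)\right),\nonumber\\
A_3&=&-9.863+0.399\,n_q-0.010\,n_q^2\,.
\label{A}
\end{eqnarray}

The zeroth moment, on the other hand, is regularized with a {\em timelike} quantity, the massless limit $\lambda$ of $r$ (called $\lambda_1^q$ in Ref.~\cite{EMS1}). Let us introduce the average of $p$ over a circle in the $t$ plane,
\begin{equation}
\bar p(\ell)=\frac1{2\pi}\int_{-\pi}^{\pi}\dd\varphi\;p(\ell+i\varphi)
=\frac{\sin\pi\partial}{\pi\partial}\,p(\ell)\,.
\label{pbar}
\end{equation}
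Its derivative is the discontinuity of $p$,
\begin{equation}
\bar p\,'(\ell)=\frac{p(\ell+i\pi)-p(\ell-i\pi)}{2\pi i}=\lambda(\ell)\,,
\label{lam}
\end{equation}
which is the familiar origin of the $\pi^2$ terms in the $R$ ratio~\cite{KS}.

The subtraction term in the sum rule is the dispersive integral over $\lambda$ starting at $s=\hat m^2$. Using Eq.~(\ref{lam}) and integrating by parts,
\begin{equation}
H(t)\equiv\int_0^\infty\dd\ell\,\frac{\lambda(\ell)}{1+e^{\ell-L}}
=\int_0^\infty\dd\ell\,\frac{\bar p(\ell)-\bar p(0)}{4\cosh^2\frac{\ell-L}{2}}\,.
\label{H}
\end{equation}
Extending the last integral to $\ell=-\infty$ changes it by ${\cal O}(e^{-L})$. The extended integral follows from the Euler beta integral
\begin{equation}
\int_{-\infty}^\infty\frac{\dd y\;e^{\nu y}}{4\cosh^2(y/2)}=\frac{\pi\nu}{\sin\pi\nu}\,,\qquad|\nu|<1\,.
\end{equation}
Expanding in $\nu$ shows that, on polynomials, the convolution acts as $\pi\partial/\sin\pi\partial$. This is the inverse of the operator in Eq.~(\ref{pbar}), so that
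\begin{equation}
H(t)=p(L)-\bar p(0)+{\cal O}(\hat m^2/t)\,.
\end{equation}
Therefore $P-H$ tends to $\bar p(0)$, and not to $p(0)=A$.

The same difference is the integral in Eq.~(\ref{disp}) with $r$ replaced by $r-\lambda\,\theta(s-\hat m^2)$. The factor $t/(s+t)$ is bounded and monotonic, so by Abel's test the limit $t\to\infty$ can be taken under the integral whenever the zeroth moment converges. The zeroth sum rule is then
\begin{equation}
\frac{{\cal M}_0}{3Q_q^2}\equiv\int_0^\infty\frac{\dd s}{s}\left[r(s)-\lambda\,\theta(s-\hat m^2)\right]=A(a)+\Xi(a)\,,
\label{SR0}
\end{equation}
where, to all orders,
\begin{eqnarray}
\Xi(a)&=&\sum_{k\ge1}\frac{(-\pi^2)^k}{(2k+1)!}\,\partial^{2k-1}D\,\Big|_{a_t=a}\nonumber\\
&=&\zeta(2)\beta_0\,a^2+\zeta(2)\left(\beta_1+2\beta_0d_2\right)a^3\nonumber\\
&&+\left[\zeta(2)\left(\beta_2+2\beta_1d_2+3\beta_0d_3\right)-\frac92\zeta(4)\beta_0^3\right]a^4+{\cal O}(a^5)\,.
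\label{Xi}
\end{eqnarray}
The third-order coefficient equals $28.451-3.434\,n_q+0.063\,n_q^2$. For charm, $\Xi=3.427a^2+15.73a^3+10.86a^4+\dots$, and
\begin{equation}
\frac{{\cal M}_0}{3Q_c^2}=-1.667+1.308\,a+5.022\,a^2+7.30\,a^3+{\cal O}(a^4)\,.
\label{SR0num}
\end{equation}
In Refs.~\cite{EMS1,EMS2} the same left-hand side is equated to $A$ alone, so that the last two coefficients are $1.595$ and $-8.427$. For bottom, the coefficients $2.192$ and $-8.117$ of Ref.~\cite{EMSb} have to be replaced by $5.345$ and $4.74$.

Equation~(\ref{SR0}) can be checked in three ways. First, its $a^2$ term coincides with Eq.~(4) of Ref.~\cite{EL}, including the terms $\zeta(2)(11/4-n_q/6)$.

Second, for $r=\ell\,\theta(\ell)$ the left-hand side vanishes identically, while $P=-{\rm Li}_2(-t/\hat m^2)\to L^2/2+\pi^2/6$. Thus $A=\pi^2/6$, and the sum rule holds only because $\Xi=-\pi^2/6$.

Third, the missing terms are not hidden in the numerical coefficient $A_3$. The four-loop terms quadratic in the number of massless flavors are known exactly. In the normalization of Eq.~(\ref{disp}) their coefficients are $0.0193$ for the massive correlator at zero momentum~\cite{CKMS} and $0.0292$ for the massless one~\cite{BCKR}. The difference, $-0.0099$, is the $n_q^2$ coefficient in Eq.~(\ref{A}). Had $\Xi$ been included, this coefficient would be $+0.053$.

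For the value $\hat\alpha_s(\mc)=0.383$ of Ref.~\cite{EMS2}, the terms of second and third order in $\Xi$ change ${\cal M}_0$ from the value $-1.999$ used in Refs.~\cite{EMS2,BMR2} to
\begin{equation}
{\cal M}_0=-1.999+0.106=-1.893\,.
\label{shift}
\end{equation}
The truncation error assigned there is $0.011$ to $0.012$. According to Tables~4 and~6 of Ref.~\cite{EMS2}, a change of the continuum which raises ${\cal M}_0$ by $0.043$ lowers the masses from the first three pairs by $4.7$, $1.7$ and $0.7$~MeV. At linear order, Eq.~(\ref{shift}) therefore lowers them by about 12, 4 and 2~MeV, before the feedback of the mass on the zeroth sum rule is included. These shifts are not part of the published errors.

Equation~(\ref{shift}) also bears on the tension found in Ref.~\cite{BMR2}. With data up to 4.8~GeV and the perturbative $R_c$ above, Tables~1 and~2 of that work give ${\cal M}_0=-1.884$. The reported excess of $6.1\%$ over the sum rule is $0.115$, of which $\Xi$ accounts for $0.106$. With the continuum ansatz above 4.8~GeV, the same tables give $-2.171(57)$, and the disagreement grows from three to almost five standard deviations. We take this as a reason to remove the ansatz.

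For the numerical work it is best to move the $\pi^2$ terms to a higher scale. Integrating Eq.~(\ref{lam}) up to some $s_1$, and inserting the result in Eq.~(\ref{SR0}), we obtain
\begin{equation}
\int_0^{s_1}\frac{\dd s}{s}\,r(s)=\bar p(\ell_1)-\int_{s_1}^\infty\frac{\dd s}{s}\left[r(s)-\lambda\right],
\label{FESR}
\end{equation}
with $\ell_1=\ln(s_1/\hat m^2)$. Setting $a_1=\hat\alpha_s(\sqrt{s_1})/\pi$ and changing variables from $L$ to $a_t$ in Eq.~(\ref{p}),
\begin{equation}
\bar p(\ell_1)=A(a)+\ell_1+\frac1{\beta_0}\left[\ln\frac a{a_1}+\sum_{k=1}^3e_k\frac{a^k-a_1^k}{k}\right]+\Xi(a_1)\,.
\label{RG}
\end{equation}
The $e_k$ are the Taylor coefficients of $\beta_0(D-1)/\sum_i\beta_ia_t^{i+1}$. For $n_q=4$ they are $-0.0155$, $-0.2652$ and $12.78$. The logarithms are summed here in the same way as for the running electromagnetic coupling~\cite{Erler99}. The first neglected term is of order $a^4$ and carries no factor $\ell_1$.

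\section{Pairing the sum rules without an ansatz}

We now specialize to charm and take $\sqrt{s_1}=4.8$~GeV, the upper end of the threshold region analyzed in Ref.~\cite{EMS2}. With $x=1/s$ and $x_1=1/s_1$, the truncated moments
\begin{equation}
{\cal N}_n=\int_0^{s_1}\frac{\dd s}{s}\,x^nR_c(s)\,,\qquad n=0,\dots,3\,,
\end{equation}
are measured quantities. Above $s_1$ we write $R_c=\frac43(\lambda+\delta)+\delta R$. The perturbative mass correction is~\cite{CHK}
\begin{equation}
\delta=y\left(12a_s+109.17a_s^2+634.96a_s^3\right)-y^2\left(6+22a_s\right),
\label{delta}
\end{equation}
where $y=\mc^2(\sqrt s)/s$ and $a_s=\hat\alpha_s(\sqrt s)/\pi$. The remainder $\delta R$ contains duality violations and all omitted perturbative terms. We assume no shape for it, but only a bound on its integral,
\begin{equation}
F(s)=\int_s^\infty\frac{\dd s'}{s'}\,\delta R(s')\,,\qquad|F(s)|\le\Delta\quad\mbox{for }s\ge s_1\,.
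\label{F}
\end{equation}

Let ${\cal N}_n^{\rm th}$ be the prediction for $\delta R=0$, given by Eq.~(\ref{FESR}) for $n=0$ and by the usual sum rules for $n\ge1$. For any constant $c$, the error made in ${\cal N}_n-c\,{\cal N}_0$ is, after an integration by parts,
\begin{equation}
\int_{s_1}^\infty\frac{\dd s}{s}(x^n-c)\,\delta R=(x_1^n-c)F(s_1)-\int_0^{x_1}\dd x\;nx^{n-1}F\,.
\label{parts}
\end{equation}
With $S_n=-\partial{\cal N}_n^{\rm th}/\partial\ln\mc$, the error induced in the mass thus obeys, at linear order,
\begin{equation}
\frac{|\delta\mc|}{\mc}\le\Delta\,\frac{|x_1^n-c|+x_1^n}{|S_n-cS_0|}\,.
\label{bound}
\end{equation}
This bound cannot be improved, since a narrow structure in $\delta R$ changes $F(s_1)$ without affecting the last integral in Eq.~(\ref{parts}).

Suppose that $S_n>2x_1^nS_0>0$, which Table~\ref{Tab:moments} confirms for $n=1,2,3$. The fraction in Eq.~(\ref{bound}) then decreases with $c$ for $c<x_1^n$ and increases for $x_1^n<c<S_n/S_0$. For still larger $c$ it exceeds $1/S_0$, which is above its value at $c=x_1^n$. The unique optimum is therefore $c=x_1^n$, and the pair of sum rules becomes a single equation for the mass,
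\begin{equation}
\int_0^{s_1}\frac{\dd s}{s}\,(x^n-x_1^n)R_c(s)={\cal N}_n^{\rm th}-x_1^n\,{\cal N}_0^{\rm th}\,,\qquad
\frac{|\delta\mc|}{\mc}\le\frac{x_1^n\,\Delta}{S_n-x_1^nS_0}\,.
\label{pair}
\end{equation}
The weight vanishes at $s_1$. Pinched weights of this kind were used for heavy-quark masses by Bodenstein {\em et al.}~\cite{Bodenstein,BodensteinTalk}, including a $1/s$ term in the bottom case. Equation~(\ref{bound}) makes their advantage quantitative for the pairs considered here.

We evaluate the theory at the reference point $\mc=1.272$~GeV, $\hat\alpha_s(M_Z)=0.1182$. Five-loop running with decoupling at 4.18~GeV~\cite{beta,RunDec} gives $\hat\alpha_s^{(4)}(4.18\,{\rm GeV})=0.22563$. With four flavors,
\begin{equation}
\frac1{a_t}+1.54\ln a_t+0.6760\,a_t+4.666\,a_t^2-4.10\,a_t^3-\beta_0\ln t
\end{equation}
is independent of $t$, from which $a=0.12430$ and $a_1=0.06861$.\footnote{This means $\hat\alpha_s(\mc)=0.3905$. We do not reproduce the value $0.383$ quoted in Ref.~\cite{EMS2} for the same input. The difference is equivalent to $0.0006$ in $\hat\alpha_s(M_Z)$, or 1.4~MeV in our final result.} The running mass is $\mc(\sqrt{s_1})=0.8945$~GeV.

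The four terms in Eq.~(\ref{RG}) are
\begin{equation}
\bar p(\ell_1)=-1.49559+2.65605+0.28741+0.02145=1.46932\,.
\end{equation}
As in Ref.~\cite{EMS2}, QED is included by adding $\epsilon=3Q_c^2\alpha_{\rm em}/4\pi=0.00079$ to the coupling in the first-order terms. This adds $\epsilon(\ell_1+1.308)=0.00313$ to $\bar p$. Singlet and bottom-loop contributions are neglected.

The higher moments~\cite{moments} and the gluon condensate terms~\cite{Broadhurst} are
\begin{eqnarray}
{\cal M}_n^{\rm pQCD}&=&\frac{C_n^{(0)}+(a+\epsilon)C_n^{(1)}+a^2C_n^{(2)}+a^3C_n^{(3)}}{(4\mc^2)^n}\,,\label{Mn}\\
{\cal M}_n^{\rm cond}&=&\frac{12\pi^2Q_c^2}{(4\mc^2)^{n+2}}\left\langle\frac{\hat\alpha_s}\pi G^2\right\rangle g_n\,(1+a\,h_n)\,,\label{cond}
\end{eqnarray}
with the coefficients of Table~\ref{Tab:coeff}. We adopt the condensate $0.005\pm0.005$~GeV$^4$ of Refs.~\cite{EMS2,BMR1}.

\begin{table}[t]
\tbl{Coefficients in Eqs.~(\ref{Mn}) and~(\ref{cond}), as collected in Ref.~\cite{EMS2}.\label{Tab:coeff}}
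{\begin{tabular}{@{}ccccccc@{}}\toprule
$n$&$C_n^{(0)}$&$C_n^{(1)}$&$C_n^{(2)}$&$C_n^{(3)}$&$g_n$&$h_n$\\\colrule
0&--&--&--&--&$-2/15$&$3.7346$\\
1&$16/15$&2.5547&2.4967&$-5.6404$&$-32/105$&$2.4768$\\
2&$16/35$&1.1096&2.7770&$-3.4937$&$-32/63$&$1.0536$\\
3&$256/945$&0.5194&1.6388&$-2.8395$&$-512/693$&$-0.4839$\\\botrule
\end{tabular}}
\end{table}

For the region above $s_1$ we have $\lambda=1+\epsilon+a_s+1.5245a_s^2-11.520a_s^3-92.89a_s^4$. Expanding the running in $u=\ln(s/s_1)$ gives
\begin{eqnarray}
\lambda&\simeq&1.07080-0.01023\,u+0.00133\,u^2-0.00012\,u^3\,,\nonumber\\
\delta&\simeq&0.05356\,e^{-1.4365u}\,(1+0.05u^2)-0.00906\,e^{-2.391u}\,.
\end{eqnarray}
These forms enter only exponentially damped integrals, where the omitted terms are a few times $10^{-4}$ or less, far below the value of $\Delta$ chosen later. The contributions to be subtracted are
\begin{equation}
T_0=\frac43\int_0^\infty\dd u\,\delta\,,\qquad
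T_n=\frac43\,x_1^n\int_0^\infty\dd u\,e^{-nu}(\lambda+\delta)\,.
\end{equation}
Then ${\cal N}_n^{\rm th}={\cal M}_n^{\rm pQCD}+{\cal M}_n^{\rm cond}-T_n$, where for $n=0$ the first term stands for $\frac43\bar p(\ell_1)$.

On the experimental side, a narrow resonance contributes $9\pi\Gamma_R^e/(\alpha_{\rm em}^2M_R^{2n+1})$ to ${\cal N}_n$. We use $\Gamma^e_{J/\Psi}=5.53(10)$~keV and $\Gamma^e_{\Psi(2S)}=2.33(4)$~keV~\cite{PDG}, as in Ref.~\cite{BMR1}. The masses are 3.0969 and 3.6861~GeV, and we take $\alpha_{\rm em}^{-1}=134.02$~\cite{HPQCD} for both states.\footnote{The slightly different values of $\alpha_{\rm em}$ in Ref.~\cite{BMR1} would raise our result by 0.7~MeV.} The integrals over the data between $2M_{D^0}$ and 4.8~GeV are those of Refs.~\cite{EMS1,EMS2}. The zeroth of them, $0.6367(195)$, agrees with the value $0.642(17)$ obtained from recent charm-tagged data~\cite{BMR2}.

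All contributions are collected in Table~\ref{Tab:moments}. The derivatives in its last two lines use $\partial a/\partial\ln\mc=-0.0820$, $\partial a/\partial\hat\alpha_s(M_Z)=4.106$ and $\partial a_1/\partial\hat\alpha_s(M_Z)=1.105$.

\begin{table}[t]
\tbl{Contributions to the truncated moments ($\times10^n\,{\rm GeV}^{2n}$) for $\mc=1.272$~GeV and $\hat\alpha_s(M_Z)=0.1182$. Extra digits are kept so that the arithmetic can be followed.\label{Tab:moments}}
{\begin{tabular}{@{}lrrrr@{}}\toprule
&$n=0$&$n=1$&$n=2$&$n=3$\\\colrule
pQCD&1.96327&2.18478&1.50919&1.31228\\
Condensate&$-0.00123$&$-0.00387$&$-0.00862$&$-0.01610$\\
$-T_n$&$-0.04707$&$-0.62627$&$-0.13734$&$-0.03994$\\
${\cal N}_n^{\rm th}$&1.91497&1.55464&1.36323&1.25624\\\colrule
$J/\Psi$&0.90684&0.94553&0.98587&1.02794\\
$\Psi(2S)$&0.32101&0.23626&0.17388&0.12797\\
Threshold data&0.6367&0.3500&0.1957&0.1111\\
${\cal N}_n^{\rm exp}$&1.86455&1.53179&1.35545&1.26701\\\colrule
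$\rho_n={\cal N}_n^{\rm th}-{\cal N}_n^{\rm exp}$&0.05042&0.02285&0.00778&$-0.01077$\\
$S_n$&3.356&4.743&6.296&7.957\\
$\partial{\cal N}_n^{\rm th}/\partial\hat\alpha_s(M_Z)$&19.4&17.9&15.9&12.0\\\botrule
\end{tabular}}
\end{table}

Equation~(\ref{pair}) is solved by
\begin{equation}
\mc=1272\ {\rm MeV}\times\left[1+\frac{\rho_n-x_1^n\rho_0}{S_n-x_1^nS_0}\right],
\label{solve}
\end{equation}
up to quadratic terms of at most about 0.1~MeV. For $n=1,2,3$ this gives $1272.4$, $1271.6$ and $1269.5$~MeV. The corresponding pairs in Ref.~\cite{EMS1} gave $1280.9$, $1272.4$ and $1269.1$~MeV, so the spread is reduced from 12 to 3~MeV. If we remove the second- and third-order terms of $\Xi(a)$ from Eq.~(\ref{SR0}), our values become $1291.0$, $1276.3$ and $1271.0$~MeV.

\subsection{Uncertainty estimate}

All errors are propagated through Eq.~(\ref{solve}) and listed in Table~\ref{Tab:budget}.

The zeroth sum rule by itself measures $F(s_1)=\rho_0=0.050\pm0.033$. The error combines $0.026$ from the data, $0.011$ from the truncation and $0.017$ from $\hat\alpha_s$, at fixed mass. This residual has the opposite sign to the small one which remains in the evaluation of Ref.~\cite{BMR2} once $\Xi$ is added. That evaluation does not use our Eqs.~(\ref{RG}) and~(\ref{delta}), and both residuals are compatible with zero.

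Following the idea of calibrating the error on the data~\cite{EMS1}, we set $\Delta=0.05$ and count the entire bound in Eq.~(\ref{pair}) as an uncertainty. This $\Delta$ exceeds the whole perturbative mass correction $T_0$. That $|F|$ does not grow beyond this value at higher energies is an assumption, and it takes the place of the ansatz.

The threshold data enter with the weight $x^n-x_1^n$. Adding linearly the errors of the five intervals in Table~7 of Ref.~\cite{EMS2} gives about $3.5\%$ for $n=1,2$. A $2\%$ change in the light-quark background changes the zeroth integral by $3.4\%$~\cite{BMR2}. We assign $5\%$ for all $n$.

For the truncation we keep the prescription and the scale choice of Refs.~\cite{EL,EMS1,BMR1}, that is $\pm48a^4/(4\mc^2)^n$ for each moment, including the zeroth. The correlation of these errors is not known. We give the total both for independent errors and for a common unknown coefficient in all moments. Since the third-order coefficients share the same sign, some positive correlation is plausible.

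\begin{table}[t]
\tbl{Values of $\mc(\mc)$ for $\hat\alpha_s(M_Z)=0.1182$ and error budget, in MeV. The average uses the weights $0.10$, $0.45$ and $0.45$. Its two entries for the truncation of ${\cal M}_n$ are the quadratic and the linear sum. A common truncation coefficient enters through ${\cal M}_0$ and ${\cal M}_n$ with opposite signs.\label{Tab:budget}}
{\begin{tabular}{@{}lcccc@{}}\toprule
&${\cal M}_0$ -- ${\cal M}_1$&${\cal M}_0$ -- ${\cal M}_2$&${\cal M}_0$ -- ${\cal M}_3$&Average\\\colrule
$\mc(\mc)$&1272.4&1271.6&1269.5&1270.8\\\colrule
$\Gamma^e_{J/\Psi}$&3.86&3.31&2.86&3.16\\
$\Gamma^e_{\Psi(2S)}$&0.64&0.44&0.29&0.39\\
Threshold data&1.43&0.85&0.49&0.75\\
Bound on $\delta R$&8.40&2.12&0.68&2.10\\
Condensate&1.29&1.88&2.65&2.17\\
$\Delta\hat\alpha_s(M_Z)=0.0009$&3.31&2.47&1.56&2.14\\
Truncation of ${\cal M}_n$&6.85&6.14&7.00&4.25 / 6.60\\
Truncation of ${\cal M}_0$&1.93&0.48&0.16&0.48\\\colrule
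Total, independent&12.3&8.0&8.2&6.5\\
Total, common coefficient&11.2&7.6&8.1&7.9\\\botrule
\end{tabular}}
\end{table}

We average the three pairs with rounded weights close to those of minimal variance for independent truncation errors. All other errors are taken as fully correlated between the pairs. The result is
\begin{equation}
\frac{\mc(\mc)}{\rm MeV}=1270.75+2380\left[\hat\alpha_s(M_Z)-0.1182\right]
-31.6\left[\frac{\Gamma^e_{J/\Psi}}{\rm keV}-5.53\right].
\label{master}
\end{equation}
For $\hat\alpha_s(M_Z)=0.1180(9)$~\cite{PDG} we obtain
\begin{equation}
\mc(\mc)=1270.3\pm6.5\ {\rm MeV}\,,
\label{final}
\end{equation}
or $\pm7.9$~MeV with a common truncation coefficient. The least favorable choice of signs, with the coefficient of ${\cal M}_0$ opposite to all others, would give $\pm8.6$~MeV.

The largest experimental error is that of the $J/\Psi$ width. Averaging it with the lattice value $5.637(47)(13)$~keV~\cite{HPQCD} gives $5.616(44)$~keV, and Eq.~(\ref{master}) then yields
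\begin{equation}
\mc(\mc)=1267.6\pm5.9\ {\rm MeV}\,,
\label{finallat}
\end{equation}
or $\pm7.3$~MeV with a common truncation coefficient.

These results compare with earlier ones as follows:
\begin{itemize}
\item With respect to Ref.~\cite{EMS1}, the error drops from 9 to 6.5~MeV. With the uncertainties of $\Gamma^e_{J/\Psi}$ and $\hat\alpha_s$ used there, ours would be 7.9~MeV. Part of the gain is thus due to newer input, and the rest mainly to the combination of pairs. Unlike that work, we use the threshold data as input and not only as a check.
\item With the same resonance widths as Refs.~\cite{BMR1,BMR2}, our error is below their current 8.4~MeV for both treatments of the truncation in Table~\ref{Tab:budget}. It is below their original 6.8~MeV only for independent truncation errors. Neither of their figures covers the shift caused by $\Xi$.
\item Other prescriptions for the missing orders~\cite{Karlsruhe,Dehnadi,PMC} give errors which are not directly comparable with ours.
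\item We agree with the world average, $1273.0\pm4.6$~MeV at 90\% confidence level~\cite{PDG}, which includes lattice determinations. We do not reach its precision.
\end{itemize}

\section{Conclusions}

In this paper we derived the analytic continuation terms of the zeroth sum rule to all orders, Eqs.~(\ref{SR0}) and~(\ref{Xi}). The version in use since 2016 omits them, and is therefore correct only through ${\cal O}(\hat\alpha_s)$. The completed sum rule holds through ${\cal O}(\hat\alpha_s^3)$, with its logarithms summed in Eq.~(\ref{RG}). The added terms shift the published charm masses by several MeV and account for most of the $6\%$ excess reported in Ref.~\cite{BMR2}.

Paired with a higher moment, the completed sum rule needs no continuum ansatz, and the effect of the unmeasured region obeys the sharp bound in Eq.~(\ref{pair}). We obtain $\mc(\mc)=1270.3\pm6.5$~MeV from $e^+e^-$ data, and $1267.6\pm5.9$~MeV with the lattice $J/\Psi$ width included.

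The gain in precision is moderate, and its size depends on the correlation of the truncation errors. These errors now dominate, so that further substantial progress will require the five-loop moments.

\end{document}
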